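\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Act}{\mathbb{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cut}{\operatorname{Cut}}

\title{Singular sets of solutions of evolutionary Hamilton-Jacobi equations.
A short proof of the theorems of Cannarsa, Cheng and Fathi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a continuous viscosity solution of
$$\partial_tU+H(x,\partial_xU)=0$$
on an open subset $O$ of $\R\times M$, with $H$ a Tonelli Hamiltonian. We give a short proof that the set $\Sigma(U)$ where $U$ fails to be differentiable is locally contractible and has the homotopy type of the complement of the Aubry set. Both results are due to Cannarsa, Cheng and Fathi, the second one for solutions on a strip satisfying a condition such as uniform continuity. The present proof needs no such condition and allows any $O$.
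\end{abstract}

\section{Introduction}

Throughout the paper, $(M,g)$ is a connected complete Riemannian manifold, compact or not. We write $d$ for its distance and $\lVert\cdot\rVert_x$ for the norms on $T_xM$ and $T^*_xM$. A space is \emph{locally contractible} if every neighborhood $N$ of any point contains a neighborhood $N'$ of that point whose inclusion in $N$ is homotopic to a constant.

Our purpose is to simplify the proofs of the main results of Cannarsa, Cheng \& Fathi \cite{CCF}. We start with their geometric consequence. For a nonempty closed set $C\subset M$, let $d_C$ be the distance to $C$, and let $\Sigma^*(d_C)$ be the set of points outside $C$ at which $d_C$ has no derivative. Let ${\cal A}^*(C)$ be the union of the sets $\gamma(]0,+\infty[)$, over all unit speed curves $\gamma:[0,+\infty[\to M$ with $d_C(\gamma(t))=t$ for all $t$.

\begin{thm}[\cite{CCF}]\label{Dist}
The set $\Sigma^*(d_C)$ is locally contractible, and its inclusion in $M\setminus(C\cup{\cal A}^*(C))$ is a homotopy equivalence.
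\end{thm}

For bounded components of $M\setminus C$, the homotopy equivalence goes back to Lieutier \cite{Lieu} in Euclidean space, and to Albano, Cannarsa, Nguyen \& Sinestrari \cite{ACNS} on manifolds.

We turn to the general setting. A function $H:T^*M\to\R$ is a \emph{Tonelli Hamiltonian} if
\begin{enumerate}[(1)]
\item it is $C^2$, and $\partial^2_{pp}H$ is everywhere positive definite;
\item $K\lVert p\rVert_x-H(x,p)$ is bounded above on $T^*M$, for each $K\geq0$;
\item $H$ is bounded above on $\{\lVert p\rVert_x\leq R\}$, for each $R\geq0$.
\end{enumerate}
We fix such an $H$, an open set $O\subset\R\times M$, and a continuous viscosity solution $U:O\to\R$ of
\begin{equation}\label{HJ}
\partial_tU+H(x,\partial_xU)=0.
\end{equation}
The \emph{singular set} $\Sigma(U)$ consists of the points of $O$ at which $U$ has no derivative.

\begin{thm}\label{Local}
The set $\Sigma(U)$ is locally contractible.
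\end{thm}

The global result involves the Lagrangian $L(x,v)=\sup_p\,(p(v)-H(x,p))$. The action of an absolutely continuous curve $\gamma:[a,b]\to M$ is $\Act(\gamma)=\int_a^bL(\gamma,\dot\gamma)\,ds$. The curve is \emph{calibrated} if its graph $\{(s,\gamma(s))\}$ lies in $O$ and
$$U(b,\gamma(b))-U(a,\gamma(a))=\Act(\gamma).$$
On a noncompact interval, we ask this of every compact subinterval. An \emph{extremal} is the projection to $M$ of a piece of orbit of the Hamiltonian flow.

\begin{defn}[Aubry set]
A point $(t,x)\in O$ belongs to $\I(U)$ if some extremal $\gamma:\R\to M$ with $\gamma(t)=x$ is calibrated on the whole connected component of $t$ in $\{s\mid(s,\gamma(s))\in O\}$.
\end{defn}

\begin{thm}\label{Global}
The inclusion $\Sigma(U)\subset O\setminus\I(U)$ is a homotopy equivalence.
\end{thm}

Theorem \ref{Local} is \cite[Theorem 1.8]{CCF}. Theorem \ref{Global} contains \cite[Theorem 1.10]{CCF}, in which $O={}]0,T[\times M$ and $U$ is uniformly continuous on $[0,T]\times M$. Indeed, in that case the component above is $]0,T[$ and calibration extends to $s=0$ by continuity, so $\I(U)$ is the Aubry set $\I_T(U)$ of \cite{CCF}. We have not found Theorem \ref{Global} in the literature for arbitrary $U$ and $O$.

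The general strategy, which we take from \cite{CCF17,CCF}, is to move points forward in time so that they either follow a calibrated curve or become singular. There, following Cannarsa \& Cheng \cite{CC}, the point $(t,x)$ is sent to the maximizer of $U(t+s,\cdot)-h_s(x,\cdot)$, where $h_s$ is the minimal action. Maximizers have to be localized and shown to be unique. Uniqueness comes either from convexity estimates on $h_s$ \cite{CC}, or from Bernard's $C^{1,1}$ regularization theorem \cite{Bernard} adapted to noncompact manifolds \cite{CCF}. The global theorem then requires the motion to be continued for a uniform time. This takes further estimates, obtained separately for functions Lipschitz in the large and for distance functions.

Our proof differs in three places.
\begin{enumerate}[(a)]
\item We do not maximize. We solve the corresponding first order condition in one chart, by Kakutani's theorem, and uniqueness is a short computation. No regularization and no estimate on $h_s$ is involved.
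\item The solution comes with an extremal, and failure of this extremal to be calibrated is an open condition. This replaces the cut time function and its semi-continuity.
\item We never continue the motion for a prescribed time. We apply countably many compactly supported deformations, each one infinitely often. This removes the global estimates, and the hypotheses they required.
\end{enumerate}
The closest earlier work to (a) is Arnaud's theorem \cite{Arnaud}: on a compact manifold, the Hamiltonian flow for small negative time maps the graph of the superdifferential of a semiconcave function onto a Lipschitz graph. Step 1 of \S\ref{SecLemma} is a local form of the graph property in that theorem. The idea of playing the convexity of $H$ against semiconcavity is the same, but we do not use the theorem itself. It has been applied to singular sets and cut loci in \cite{SCH,CCH}.

\section{Background}

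Besides Kakutani's theorem, we use only the basic theory of \eqref{HJ} recalled in Proposition \ref{Dom} and Theorem \ref{Strip}. The same facts are the starting point of \cite{CCF}. Proofs are in \cite{Fathi}; see also \cite{CS} for the Euclidean case.

\subsection{Calibrated curves, backward characteristics}

The Hamiltonian flow $\phi_s$ is complete and of class $C^1$. Let $\pi:T^*M\to M$ be the projection. The orbit above an extremal $\gamma$ is $(\gamma,\partial_vL(\gamma,\dot\gamma))$, and its second component is called the \emph{momentum}. Thus every extremal extends uniquely to $\R$, and it is determined by its position and momentum at one time.

\begin{prop}\label{Dom}
\begin{enumerate}[\rm(i)]
\item A continuous function $V$ on an open subset of $\R\times M$ is a viscosity subsolution of \eqref{HJ} if and only if
$V(b,\gamma(b))-V(a,\gamma(a))\leq\Act(\gamma)$
for all absolutely continuous $\gamma:[a,b]\to M$ with graph in that subset.
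\item A calibrated curve $\gamma:[a,b]\to M$ is an extremal, and $U$ is differentiable at $(s,\gamma(s))$ for $a<s<b$. At every $s\in[a,b]$ for which $U$ is differentiable at $(s,\gamma(s))$, the momentum of $\gamma$ is $\partial_xU(s,\gamma(s))$.
\end{enumerate}
\end{prop}

By (i), restrictions of calibrated curves are calibrated. So are concatenations, which are therefore extremals. A \emph{backward characteristic} at $(t,x)$ is a calibrated curve $\gamma:[a,t]\to M$ with $a<t$ and $\gamma(t)=x$. \emph{Locally semiconcave} will mean that, in small charts, the function is the sum of a concave function and a quadratic one. Such a function is locally Lipschitz.

\begin{thm}[\cite{Fathi}]\label{Strip}
\begin{enumerate}[\rm(i)]
\item If $u:M\to{}]-\infty,+\infty]$ is bounded below and not identically $+\infty$, then
$$\hat u(t,x)=\inf\{u(\gamma(0))+\Act(\gamma)\mid\gamma:[0,t]\to M,\ \gamma(t)=x\}$$
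is a continuous viscosity solution on $]0,+\infty[\times M$. If $u$ is also Lipschitz, then $\hat u(t,\cdot)\to u$ uniformly as $t\to0$.
\item A continuous viscosity solution on a strip $]a,b[\times M$ is locally semiconcave and has a backward characteristic at every point.
\end{enumerate}
\end{thm}

Part (ii) passes from strips to arbitrary open sets.

\begin{lem}\label{Open}
The function $U$ is locally semiconcave and has a backward characteristic at every point of $O$.
\end{lem}

\begin{proof}
Given $(t_0,x_0)\in O$, take a small ball $B$ around $x_0$ and a bounded Lipschitz function $u$ with $u(x_0)>U(t_0,x_0)$ and $u<U(t_0,\cdot)$ on $\partial B$. Put $I={}]t_0-\epsilon,t_0+\epsilon[$ and $\psi(t,x)=\hat u(t-t_0+\epsilon,x)$. For small $\epsilon$, we have $\psi>U$ at $(t_0,x_0)$ and $\psi<U$ on $I\times\partial B$.

The minimum of two solutions is a supersolution by definition, and a subsolution by Proposition \ref{Dom}(i). Hence the function equal to $\min(U,\psi)$ on $I\times B$, and to $\psi$ elsewhere, is a continuous solution on $I\times M$. It agrees with $U$ near $(t_0,x_0)$, and Theorem \ref{Strip}(ii) applies to it.
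\end{proof}

\begin{lem}\label{Back}
Let $\gamma:[a,b]\to M$ be an extremal with graph in $O$. Each of the following conditions implies that $\gamma$ is calibrated:
\begin{enumerate}[\rm(i)]
\item $\gamma|[c,b]$ is calibrated for some $c\in[a,b[$;
\item $U$ is differentiable at $(b,\gamma(b))$, and $\partial_xU(b,\gamma(b))$ is the momentum of $\gamma$ at time $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Under (i), there is a least such $c$, by continuity. A backward characteristic at $(c,\gamma(c))$ followed by $\gamma|[c,b]$ is calibrated, so it is an extremal and agrees with $\gamma$ where both are defined. Therefore $c=a$. Under (ii), a backward characteristic at $(b,\gamma(b))$ has the same final momentum as $\gamma$, so (i) holds.
\end{proof}

\subsection{Cut points}

For $z,w\in O$, we write $z\preceq w$ if $z=w$, or if the graph of some calibrated curve starts at $z$ and ends at $w$. The set of \emph{cut points} is
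$$\Cut(U)=\{z\in O\mid z\preceq w\text{ only for }w=z\}.$$

\begin{lem}\label{Order}
We have $\Sigma(U)\subset\Cut(U)\subset O\setminus\I(U)$. Moreover, if $z\preceq w$ and $w\in\I(U)$, then $z\in\I(U)$.
\end{lem}

\begin{proof}
If a calibrated curve starts at $z$, then preceding it with a backward characteristic makes $z$ an interior point of a calibrated curve. So $z\notin\Sigma(U)$, by Proposition \ref{Dom}(ii). The second inclusion is clear.

Let $\gamma$ be an extremal showing that $w\in\I(U)$. A calibrated curve from $z$ to $w$, followed by a short piece of $\gamma$, is an extremal, hence a piece of $\gamma$. Its graph lies in $O$, so $\gamma$ also shows that $z\in\I(U)$.
\end{proof}

\section{Local contractibility}

From now on, $S$ is any set with $\Sigma(U)\subset S\subset\Cut(U)$. Theorem \ref{Local} is the case $S=\Sigma(U)$ of the next statement.

\begin{thm}\label{LocalGen}
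The set $S$ is locally contractible.
\end{thm}

The following notion takes the place of the adapted homotopies of \cite{CCF}.

\begin{defn}[Push]
A \emph{push} is a continuous map $G:O\times[0,1]\to O$, with $G(\cdot,0)$ the identity, such that each $(z,s)$ satisfies at least one of the conditions
\begin{enumerate}
\item[(A)] $z\preceq G(z,s)$;
\item[(B)] $G(\cdot,s)$ maps a neighborhood of $z$ into $\Sigma(U)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{Invariant}
If $G$ is a push, then every $G(\cdot,s)$ maps each of the sets $\Sigma(U)$, $S$ and $O\setminus\I(U)$ into itself.
\end{lem}

\begin{proof}
In case (B), the point $G(z,s)$ lies in $\Sigma(U)$, hence in all three sets. In case (A), a cut point does not move, and a point outside $\I(U)$ stays outside by Lemma \ref{Order}.
\end{proof}

Both main theorems rest on the next lemma, which is proved in \S\ref{SecLemma}.

\begin{lem}\label{Push}
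For every $z_0\in O$, there are a push $G$ and a continuous function $\chi:O\to[0,+\infty[$, with $\chi(z_0)>0$, such that $G((t,x),s)$ has time coordinate $t+s\chi(t,x)$ for all $(t,x)$ and $s$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{LocalGen}]
Let $z_0\in S$, let $N\subset O$ be an open neighborhood of $z_0$, and take $G$ from Lemma \ref{Push}. Choose $s_0>0$ with $G(\{z_0\}\times[0,s_0])\subset N$. Since $z_0$ is a cut point and $G(z_0,s_0)\neq z_0$, condition (A) fails at $(z_0,s_0)$, and (B) holds. So a small coordinate ball $N'$ around $z_0$ satisfies
$$G(N'\times[0,s_0])\subset N\quad\text{and}\quad G(N'\times\{s_0\})\subset\Sigma(U).$$
By Lemma \ref{Invariant}, the inclusion $N'\cap S\subset N\cap S$ is homotopic, in $N\cap S$, to the restriction of $G(\cdot,s_0):N'\to N\cap S$. This last map is homotopic to a constant, because $N'$ is contractible.
\end{proof}

\section{Proof of Lemma \ref{Push}}\label{SecLemma}

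Let $z_0=(t_0,x_0)$ and $m=\dim M$. We denote by $B_r$ the open ball of radius $r$ about $0$ in $\R^m$. By Lemma \ref{Open}, there are a chart identifying a neighborhood of $x_0$ with $B_3$, with $x_0=0$, and constants $\eta,K,R>0$ with the following property. For $|t-t_0|\leq2\eta$, the set $\{t\}\times B_3$ lies in $O$, the function $U(t,\cdot)$ is $R$-Lipschitz on $B_3$, and $U(t,\cdot)-\frac K2|\cdot|^2$ is concave on $B_3$.

For such $t$ and for $y\in B_3$, let $D(t,y)$ be the set of $p\in\R^m$ such that
$$U(t,y')\leq U(t,y)+p\cdot(y'-y)+\tfrac K2|y'-y|^2\quad\text{for all }y'\in B_3.$$
This is a nonempty convex subset of $\bar B_R$. It reduces to $\{\partial_xU(t,y)\}$ when $U$ is differentiable at $(t,y)$. The graph of $D$ is closed, since $U$ is continuous. Adding two of the defining inequalities gives
\begin{equation}\label{Mono}
(p-p')\cdot(y-y')\leq K|y-y'|^2\quad\text{for }p\in D(t,y),\ p'\in D(t,y').
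\end{equation}

Set $Z=\bar B_2\times\bar B_R$. For small $s$, the orbits through $Z$ remain above $B_3$, and Hamilton's equations give
$$\pi\phi_{-s}(y,p)=y-sV_s(y,p),\quad\text{where }V_s(y,p)=\int_0^1\partial_pH(\phi_{-\theta s}(y,p))\,d\theta.$$
The map $V$ is $C^1$ in $(s,y,p)$, and $\partial_pV_0=\partial^2_{pp}H$ is positive definite. By compactness, there are $\delta\in{}]0,\eta]$ and $\lambda,\Lambda>0$ such that, on $[0,\delta]\times Z$, the orbits remain above $B_3$ and
\begin{equation}\label{Twist}
|V_s|,\ \lVert\partial_yV_s\rVert,\ \lVert\partial_pV_s\rVert\leq\Lambda,\qquad
\xi\cdot(\partial_pV_s)\xi\geq\lambda|\xi|^2\quad(\xi\in\R^m).
\end{equation}
We decrease $\delta$ so that $2\Lambda\delta\leq1$ and $(2+4K)\Lambda^2\delta<\lambda$. Finally, we put $W={}]t_0-\eta,t_0+\eta[\times B_1$.

\medskip
\noindent\textbf{Step 1.} \emph{For $z=(t,x)\in W$ and $0<s\leq\delta$, exactly one $(y,p)\in Z$ satisfies}
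\begin{equation}\label{System}
y=x+sV_s(y,p),\qquad p\in D(t+s,y).
\end{equation}

Kakutani's theorem \cite{Kak} gives a fixed point for any set-valued self-map of a nonempty compact convex subset of Euclidean space that has nonempty convex values and closed graph. Since $|x+sV_s|\leq2$, it applies on $Z$ to
$$(y,p)\mapsto\{x+sV_s(y,p)\}\times D(t+s,y).$$
This proves existence.

Let $(y,p)$ and $(y',p')$ be two solutions, and put $a=|y-y'|$, $b=|p-p'|$. We have
$$y-y'=s\,[V_s(y,p)-V_s(y,p')]+s\,[V_s(y,p')-V_s(y',p')].$$
By \eqref{Twist}, this gives $a\leq\Lambda s(a+b)$, hence $a\leq2\Lambda sb$. Taking the scalar product of the same identity with $p-p'$, and using \eqref{Twist} and \eqref{Mono}, we get
$$s\lambda b^2\leq s\Lambda ab+Ka^2\leq(2+4K)\Lambda^2s^2b^2.$$
By the choice of $\delta$, this forces $b=0$, and then $a=0$.

\medskip
\noindent\textbf{Step 2.} \emph{The map $F:W\times[0,\delta]\to O$, given by $F(z,s)=(t+s,y)$ for $s>0$ and $F(z,0)=z$, is continuous.}

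The map $(z,s)\mapsto(y,p)$ from $W\times{}]0,\delta]$ to the compact set $Z$ has closed graph, so it is continuous. Continuity of $F$ at $s=0$ follows from $|y-x|\leq\Lambda s$.

\medskip
\noindent\textbf{Step 3.} \emph{For $z\in W$ and $0<s\leq\delta$, either $z\preceq F(z,s)$, or $F$ maps a neighborhood of $(z,s)$ into $\Sigma(U)$.}

Let $\gamma_{z,s}:[t,t+s]\to B_3$ be the extremal ending at $y$ with momentum $p$. By \eqref{System} it starts at $x$, and its graph lies in $O$. Since $(y,p)$ depends continuously on $(z,s)$, so does
$$E(z,s)=\Act(\gamma_{z,s})-U(F(z,s))+U(z).$$
If $E(z,s)=0$, then $\gamma_{z,s}$ is calibrated, and $z\preceq F(z,s)$. If $F(z,s)\notin\Sigma(U)$, then $p=\partial_xU(t+s,y)$, and Lemma \ref{Back} gives $E(z,s)=0$. Hence $F$ maps the open set $\{E\neq0\}$ into $\Sigma(U)$.

\medskip
To conclude, take a continuous $\chi:O\to[0,\delta]$ with compact support in $W$ and $\chi(z_0)>0$. Define $G(z,s)=F(z,s\chi(z))$ for $z\in W$, and $G(z,s)=z$ otherwise. This map is continuous and has the required time coordinate. Condition (A) holds when $s\chi(z)=0$, and Step 3 gives (A) or (B) when $s\chi(z)>0$. \qed

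\section{The global homotopy equivalence}

Taking $S=\Sigma(U)$ below gives Theorem \ref{Global}.

\begin{thm}\label{GlobalGen}
The inclusion of $S$ in $Y=O\setminus\I(U)$ is a homotopy equivalence.
\end{thm}

Since $O$ is second countable, Lemma \ref{Push} provides countably many pairs $(G,\chi)$ such that the open sets $\{\chi>0\}$ cover $O$. We arrange them in a sequence $(G_n,\chi_n)_{n\geq0}$ in which \emph{each pair occurs infinitely often}. Running these pushes one after another defines a continuous map $\Phi:O\times[0,+\infty[\to O$:
$$\Phi(z,0)=z,\qquad\Phi(z,n+s)=G_n(\Phi(z,n),s)\quad\text{for }s\in[0,1].$$
By Lemma \ref{Invariant}, every $\Phi(\cdot,s)$ preserves $S$ and $Y$.

\begin{lem}\label{Absorb}
For each $z\in Y$, there are an open neighborhood $N$ of $z$ and an integer $k$ such that $\Phi(N\times[k,+\infty[)\subset\Sigma(U)$.
\end{lem}

\begin{proof}
Write $z_n=(t_n,x_n)=\Phi(z,n)$, so that $t_{n+1}=t_n+\chi_n(z_n)$. This sequence has no limit in $O$. Indeed, if $z_n\to w\in O$, pick one of our functions $\chi$ with $\chi(w)>0$. Along the infinitely many $n$ with $\chi_n=\chi$, we would have $t_{n+1}-t_n\to\chi(w)>0$, although $t_n$ converges.

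Suppose that $z_n\preceq z_{n+1}$ for every $n$. By concatenation, all the $z_n$ lie on the graph of a single extremal $\gamma:\R\to M$, which is calibrated on $[t_0,t_\infty[$, where $t_\infty=\sup t_n>t_0$. Let $J$ be the component of $t_0$ in $\{s\mid(s,\gamma(s))\in O\}$. It contains all the $t_n$. It does not contain $t_\infty$, for otherwise $z_n$ would converge in $O$. So $t_\infty=\sup J$, and Lemma \ref{Back} shows that $\gamma$ is calibrated on all of $J$. This contradicts $z\notin\I(U)$.

Therefore some $G_n$ satisfies (B) at $(z_n,1)$. Then $\Phi(\cdot,n+1)$ maps a neighborhood of $z$ into $\Sigma(U)$, and the later pushes preserve $\Sigma(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GlobalGen}]
Cover the metrizable space $Y$ by open sets $N_i$ as in Lemma \ref{Absorb}, with integers $k_i$. Let $(\rho_i)$ be a locally finite partition of unity on $Y$ subordinate to this cover, and put $\alpha=\sum_ik_i\rho_i$. Each $z\in Y$ lies in some $N_i$ with $k_i\leq\alpha(z)$. Hence $r(z)=\Phi(z,\alpha(z))$ is a continuous map from $Y$ to $\Sigma(U)\subset S$. The homotopy $(z,s)\mapsto\Phi(z,s\alpha(z))$, $s\in[0,1]$, joins the identity to $r$, and it preserves both $Y$ and $S$. So $r:Y\to S$ is a homotopy inverse of the inclusion.
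\end{proof}

\section{Application to Riemannian manifolds}

The passage to distance functions is the same as in \cite{CCF}, except that no additional estimate is needed for noncompact $M$.

\begin{proof}[Proof of Theorem \ref{Dist}]
Take $H=\frac12\lVert p\rVert_x^2$, whose extremals are the geodesics, and $O={}]0,+\infty[\times M$. With $u=0$ on $C$ and $u=+\infty$ elsewhere, Theorem \ref{Strip}(i) shows that $U(t,x)=d_C(x)^2/(2t)$ is a solution. Since $d_C^2$ is differentiable at the points of $C$, we have
$$\Sigma(U)={}]0,+\infty[\times\Sigma^*(d_C).$$

A geodesic $\gamma$ of speed $v\geq0$ is calibrated on $]0,+\infty[$ if and only if $d_C(\gamma(t))^2=v^2t^2+ct$ for some constant $c$ and all $t>0$. In that case $\gamma(0)\in C$, so $0\leq v^2t^2+ct\leq v^2t^2$ for all $t>0$, which forces $c=0$. Thus calibration means $d_C(\gamma(t))=vt$.

For $v=0$, these are the constant curves in $C$. For $v>0$, they are the linear reparametrizations of the curves defining ${\cal A}^*(C)$; the latter are minimizing geodesics because $d_C$ is $1$-Lipschitz. As $v$ is arbitrary,
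$$\I(U)={}]0,+\infty[\times(C\cup{\cal A}^*(C)).$$
It remains to apply Theorems \ref{Local} and \ref{Global} and to discard the factor $]0,+\infty[$.
\end{proof}

When $C$ is the diagonal of $M\times M$, we have $d_C(x,y)=d(x,y)/\sqrt2$, and it is classical that $\Sigma^*(d_C)$ is the set of pairs joined by at least two minimizing geodesics. We recover the fact that this set is locally contractible and that, for compact $M$, it is homotopy equivalent to the complement of the diagonal.

\section{Local contractibility for other Hamiltonians}

As observed in \cite[\S8]{CCF}, Theorem \ref{Local} remains true if $H$ satisfies (1) and is superlinear only above each compact subset of $M$. Indeed, let $\varphi:M\to[0,1]$ be smooth, compactly supported, and equal to $1$ near a given point $x_0$. Then $\varphi H+(1-\varphi)\lVert p\rVert_x^2$ is Tonelli and agrees with $H$ above a neighborhood of $x_0$. Theorem \ref{Local} applies to the part of $O$ above this neighborhood, and its conclusion is local.

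\end{document}
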